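\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\gBL}{g_{BL}^{\mathfrak m,\mathfrak c}}

\begin{document}

\title[Explicit multi-localized initial data]{Explicit multi-localized time-symmetric vacuum initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Anderson, Corvino and Pasqualotto: the punctures of a suitable Brill--Lindquist metric with countably many small masses can be filled in to produce a complete, nearly Euclidean, scalar-flat metric on $\R^3$. The metric is given by a formula. We smooth the conformal factor and cancel the resulting scalar curvature exactly by a twist about an axis. Near a mass $m$ the metric is Euclidean up to $O(\sqrt m)$. This rate is optimal, and it corrects the rate $O(m)$ in the original statement. A separate short argument, carried out one sphere at a time, recovers the gluing theorem of the same authors and their configurations without symmetry.
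\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we write down vacuum initial data on $\R^3$ containing finitely or countably many separated packets of gravitational radiation, and we use them to give a short proof of the main theorem of Anderson--Corvino--Pasqualotto \cite[Theorem 1.3]{acp}. The data are time-symmetric, so the only constraint is $R(g)=0$.

Let $\mathring g$ be the Euclidean metric. By a \emph{configuration} $(\mathfrak m,\mathfrak c)$ we mean a finite or countable family of masses $m_k>0$ and centers $c_k\in\R^3$ such that
\[
|c_k-c_\ell|\ge5\quad(k\ne\ell),\qquad E_k:=\sum_{\ell\ne k}\frac{m_\ell}{|c_k-c_\ell|}<\infty\quad\text{for every }k.
\]
Its Brill--Lindquist metric \cite{bl} is
\[
\gBL=\Big(1+\sum_k\frac{m_k}{2|x-c_k|}\Big)^4\mathring g .
\]
Away from the centers the series converges locally uniformly to a harmonic function, so this metric is scalar-flat. A single mass $m$ at the origin gives the Schwarzschild metric $g_S^m$. The problem is to remove the singularities by changing the metric only in the balls $B_k=\{|x-c_k|\le2\}$.

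\subsection{Statements}

Let $\overline\Omega_k=\{1\le|x-c_k|\le2\}$. We write $\|T\|_{C^N(U)}$ for the supremum over $U$ of the absolute values of the Cartesian components of $T$ and their derivatives of order at most $N$. Our basic statement needs no smallness assumption for existence.

\begin{thm}\label{thm:fill}
Let $(\mathfrak m,\mathfrak c)$ be a configuration with all centers on the $x^3$-axis. Then formulas \eqref{eq:ub}--\eqref{eq:ag} below define a complete smooth scalar-flat metric $g$ on $\R^3$, equal to $\gBL$ wherever $|x-c_k|\ge1$ for all $k$. For each $N_0\in\mathbb Z_+$ there is a constant $C_0$, depending only on $N_0$, such that whenever $m_k+E_k\le2$,
\begin{equation}\label{eq:est}
\|g-\mathring g\|_{C^{N_0}(B_k)}\le C_0(\sqrt{m_k}+E_k),\quad
\|g-\mathring g\|_{C^{N_0}(\overline\Omega_k)}\le C_0(m_k+E_k).
\end{equation}
\end{thm}

The main theorem follows by spacing out the centers.

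\begin{thm}\label{thm:main}
Given $N_0\in\mathbb Z_+$ and $\varepsilon>0$, one can find $C>0$ and $0<\varepsilon_0<C^{-1}\varepsilon$ with the following property. To every sequence $\mathfrak m$ in $(0,\varepsilon_0]$ there corresponds a sequence of points $\mathfrak p$ such that, for each $\lambda\ge1$, the pair $(\mathfrak m,\mathfrak c)$ with $\mathfrak c=\lambda\mathfrak p$ is a configuration, and $\R^3$ carries a complete smooth scalar-flat metric $g$ satisfying
\begin{enumerate}
\item[(a)] $g=\gBL$ outside $\bigcup_kB_k$;
\item[(b)] $\|g-\mathring g\|_{C^{N_0}(B_k)}\le C\sqrt{m_k}<\varepsilon$ for every $k$;
\item[(c)] $\|g-\mathring g\|_{C^{N_0}(\overline\Omega_k)}\le Cm_k$ for every $k$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.3]{acp} with one necessary correction. There the bound $Cm_k$ is stated on all of $B_k$. The argument given there yields $C\sqrt{m_k}$, since in the proof of \cite[Proposition 4.1]{acp} a perturbation of amplitude $\sigma$ has mass comparable to $\sigma^2$. The linear bound is in fact false, and (b) is the best possible.

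\begin{prop}\label{prop:sharp}
There is an absolute constant $c_*>0$ such that, for any configuration, every smooth scalar-flat metric $g$ on $\R^3$ with property \textup{(a)} satisfies
\[
\|g-\mathring g\|_{C^1(B_k)}\ge\min\big(\tfrac16,\,c_*\sqrt{m_k}\big)\qquad\text{for every }k.
\]
\end{prop}

Theorem~\ref{thm:main} lets us choose the points, and we take them on a line. The construction of \cite{acp} also allows centers in general position, by means of the following gluing statement \cite[Theorem 1.1]{acp}. We do not need it for Theorem~\ref{thm:main}, but we give a new proof so that these configurations are covered too.

\begin{thm}\label{thm:glue}
Let $\Omega=\{1<|x|<2\}$. For $N_0\in\mathbb Z_+$ and $m,\varepsilon>0$ there is $\delta>0$ with the following property. Let $g_{\rm ext}$ be a smooth scalar-flat metric on $\Omega$ with $\|g_{\rm ext}-g_S^m\|_{C^{N_0+3}(\Omega)}\le\delta$. Then there are a number $\widehat m$ and a smooth scalar-flat metric $\widehat g$ on $\Omega$ such that $\widehat g=g_S^{\widehat m}$ for $|x|<9/8$, $\widehat g=g_{\rm ext}$ for $|x|>15/8$, and
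\[
|\widehat m-m|<\min(m/2,\varepsilon),\qquad\|\widehat g-g_S^{\widehat m}\|_{C^{N_0}(\Omega)}<\varepsilon .
\]
\end{thm}

\begin{cor}\label{cor:general}
Given $N_0$ and $\varepsilon$, there are $C$ and $\varepsilon_0$ as in Theorem~\ref{thm:main} and a positive function $\widehat\delta$ on $(0,\varepsilon_0]$ such that every configuration with $m_k\le\varepsilon_0$ and $E_k\le\widehat\delta(m_k)$ for all $k$ admits a complete smooth scalar-flat metric on $\R^3$ satisfying \textup{(a)--(c)}.
\end{cor}

The hypothesis is preserved by $\mathfrak c\mapsto\lambda\mathfrak c$ for $\lambda\ge1$. For finitely many given masses in $(0,\varepsilon_0]$ it holds as soon as the centers are far enough apart, which gives \cite[Corollary 1.4]{acp}.

\subsection{Motivation}

These data were introduced in \cite{acp} with a view to the stability of Minkowski spacetime under perturbations concentrated near many distant points. An explicit metric makes the size of such a perturbation easy to read off. It also lets the masses and the distances be chosen independently. For instance, Remark~\ref{rmk:af} exhibits asymptotically flat data with infinitely many sources; it is left open in \cite{acp} whether the construction there can produce such data.

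\subsection{Related initial data constructions}

The proof in \cite{acp} rests on Corvino's localized deformation of scalar curvature \cite{cor}, which involves weighted coercivity and Schauder estimates, a nonlinear iteration, and a finite-dimensional reduction. This method is used twice: to pass from Brill--Lindquist to Schwarzschild, and to cap off Schwarzschild following Chru\'sciel--Delay \cite{cd} and Corvino \cite{cor2}.

The shortest earlier route known to us is obstruction-free gluing, introduced by Czimek--Rodnianski \cite{cr}, in the form given by Mao--Oh--Tao \cite[Theorem 1.7]{mot}. After rescaling, one glues flat data inside each puncture. The proof of that theorem uses Bogovskii-type and conic solution operators, nonlinear fixed point arguments, and auxiliary data with prescribed charges. The square-root rate and its necessity appear in that setting in \cite[Remark 1.8]{mot}, and Proposition~\ref{prop:sharp} is the same flux argument. Our proof of Theorem~\ref{thm:main} uses no linearization, iteration or elliptic estimate. It needs the Newtonian potential of one explicit function and one integration in a single variable.

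The metrics in Theorem~\ref{thm:fill} belong to the twisted extension of Brill's axisymmetric class \cite{brill}. Their scalar curvature is known from the positive mass theorems of Gibbons--Holzegel \cite{gh} and Chru\'sciel \cite{chr}. Closest in spirit is the proposal of Giulini--Holzegel \cite{giu}, studied numerically in \cite{pg}, to glue Brill--Lindquist data by interpolating the conformal factor and then solving for a Brill wave. Koc \cite{koc} obtains explicit analytic Brill waves, also by reversing the usual roles of data and unknown. Those works use no twist, and their unknown satisfies a Poisson equation in a half-plane with overdetermined boundary conditions. Lowering scalar curvature by a prescribed amount, up to a small error, goes back to Lohkamp \cite{loh}; see \cite{wan,cm} for recent versions using trace-free oscillations. In our setting the cancellation is exact.

For Theorem~\ref{thm:glue} we vary the lapse and shift of a foliation by spheres, as do Bartnik \cite{bar} and Czimek \cite{czi}. Chen--Klainerman \cite{ck} solve the full constraints by combining radial transport equations with elliptic equations on spheres, and our argument is a simple scheme of that type. The operator we invert is the stability operator familiar from Huisken--Yau \cite{hy}. Regularity comes from a version of the parameter trick of Angenent \cite{ang}.

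\subsection{Description of the proof}

Let $(\rho,\phi,z)$ be cylindrical coordinates, with $z=x^3$. For axisymmetric functions $u>0$ and $a$, the metric
\[
g=u^4\big(d\rho^2+\rho^2(d\phi+a\,dz)^2+dz^2\big)
\]
is scalar-flat exactly when
\[
(\rho\,\partial_\rho a)^2=-16\,\Delta u/u ,
\]
where $\Delta$ is the Euclidean Laplacian. We take $u$ to be a superharmonic smoothing of the Brill--Lindquist factor, take a square root, and integrate in $\rho$ from infinity toward the axis. The function $a$ need not vanish on the axis, so there is no compatibility condition, and $a$ is automatically supported in the balls where $u$ was smoothed. The one point needing care is smoothness on the axis. For this we arrange that $-\Delta u$ is $\rho^4$ times the square of a smooth function.

\subsection{Outline of the paper}

Sections~\ref{sec:fill} and~\ref{sec:main} contain the whole proof of Theorems~\ref{thm:fill} and~\ref{thm:main}. The two remaining sections are supplements: Section~\ref{sec:glue} proves Theorem~\ref{thm:glue} and Corollary~\ref{cor:general}, and Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}.

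\section{Proof of Theorem \ref{thm:fill}}\label{sec:fill}

\subsection{Preliminaries}

We use two classical formulas. The first is
\begin{equation}\label{eq:conf}
R(u^4\gamma)=u^{-5}\big(-8\Delta_\gamma u+R(\gamma)u\big).
\end{equation}
The second concerns a metric $g=L^2dt^2+h_{ij}(dy^i+X^idt)(dy^j+X^jdt)$ with lapse $L$ and shift $X$. The level sets of $t$ have second fundamental form $A=\frac1{2L}(\partial_th-\mathcal L_Xh)$ and mean curvature $H=\operatorname{tr}_hA$. The Gauss equation and the variation formula for $H$ give
\begin{equation}\label{eq:fol}
R(g)=R(h)-\frac2L\big(\Delta_hL+(\partial_t-X)H\big)-H^2-|A|_h^2 .
\end{equation}

A function is \emph{axisymmetric} if it is invariant under rotations about the $z$-axis. For a smooth function $a$ on $\R^3$, put
\[
\gamma_a=(dx^1-ax^2dz)^2+(dx^2+ax^1dz)^2+dz^2=d\rho^2+\rho^2(d\phi+a\,dz)^2+dz^2 .
\]
The first expression shows that $\gamma_a$ is a smooth metric on $\R^3$ with the Euclidean volume form.

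\begin{lemma}\label{lem:twist}
If $a$ and $u>0$ are smooth and axisymmetric, then
\[
R(u^4\gamma_a)=u^{-5}\big(-8\Delta u-\tfrac12(\rho\,\partial_\rho a)^2u\big).
\]
\end{lemma}

\begin{proof}
By continuity we may work off the axis. Apply \eqref{eq:fol} to the planes $z=\text{const}$, for which $h=d\rho^2+\rho^2d\phi^2$ is flat, $L=1$ and $X=a\,\partial_\phi$. In the orthonormal frame $\partial_\rho,\rho^{-1}\partial_\phi$, the tensor $A=-\frac12\mathcal L_Xh$ has zero diagonal and off-diagonal entries $-\frac12\rho\,\partial_\rho a$. Hence $H=0$ and $R(\gamma_a)=-\frac12(\rho\,\partial_\rho a)^2$.

The $\gamma_a$-gradient of $u$ is the Euclidean gradient minus $(a\,\partial_zu)\partial_\phi$. The latter field is divergence-free, so $\Delta_{\gamma_a}u=\Delta u$. Now use \eqref{eq:conf}.
\end{proof}

\subsection{The smoothed potential}

\begin{lemma}\label{lem:pot}
There are smooth axisymmetric functions $\Phi>0$ and $w$ on $\R^3$, with $w$ compactly supported in $\{|x|<1\}$, such that
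\[
-\Delta\Phi=\rho^4w^2\quad\text{on }\R^3,\qquad\Phi(x)=|x|^{-1}\quad\text{for }|x|\ge1 .
\]
\end{lemma}

\begin{proof}
We place mass on two concentric shells, with radii in the ratio $1:3$, so that their higher multipole moments cancel. Let $r=|x|$ and $\sigma=\sin^2\theta=\rho^2/r^2$. If $P_l$ is the Legendre polynomial of degree $l$, then $1-P_l(\cos\theta)$ equals $\frac32Y_2$, $\frac58Y_4$, $\frac{21}{16}Y_6$, $\frac3{128}Y_8$ for $l=2,4,6,8$, where
\begin{align*}
Y_2&=\sigma, & Y_6&=8\sigma-18\sigma^2+11\sigma^3,\\
Y_4&=8\sigma-7\sigma^2, & Y_8&=768\sigma-3168\sigma^2+4576\sigma^3-2145\sigma^4 .
\end{align*}
Thus $Y_l$ is a constant plus a spherical harmonic of degree $l$. Set
\begin{align*}
q_1&=-160\,Y_2+168\,Y_4+140\,Y_6-3\,Y_8,\\
q_2&=\frac{160}{3^2}\,Y_2-\frac{168}{3^4}\,Y_4-\frac{140}{3^6}\,Y_6+\frac3{3^8}\,Y_8 .
\end{align*}
By orthogonality, every spherical harmonic $Y$ of degree $l\ge1$ satisfies
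\begin{equation}\label{eq:orth}
\int_{\Sph}(3^{-l}q_1+q_2)\,Y=0 .
\end{equation}
The coefficients are chosen so that the terms linear in $\sigma$ cancel in both sums. Expanding, we find $q_i=\sigma^2Q_i(\sigma)$ with
\[
Q_1=11\,(528-1108\sigma+585\sigma^2),\qquad Q_2=3^{-7}(36144-44\sigma-2145\sigma^2).
\]
Both are positive on $[0,1]$. This is clear for $Q_2$, and for $Q_1$ it follows from $554^2=306916<308880=528\cdot585$.

Take a nonzero $\chi\in C_c^\infty((\frac12,1))$ and put
\[
w=r^{-2}\Big(\chi(3r)\sqrt{27\,Q_1(\sigma)}+\chi(r)\sqrt{Q_2(\sigma)}\Big).
\]
This function is smooth, because $\sigma$ is smooth away from the origin. Its two summands have disjoint supports, so
\[
\mu:=\rho^4w^2=27\,\chi(3r)^2q_1+\chi(r)^2q_2 .
\]
Normalize $\chi$ so that $\int\mu\,dx=4\pi$, and let $\Phi(x)=\frac1{4\pi}\int|x-y|^{-1}\mu(y)\,dy$. Then $\Phi$ is smooth, positive and axisymmetric, and $-\Delta\Phi=\mu$. For $Y$ of degree $l\ge1$, \eqref{eq:orth} gives
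\[
\int_{\R^3}\mu\,r^lY\,dx=\int_0^\infty\chi(r)^2r^{l+2}\,dr\,\int_{\Sph}(3^{-l}q_1+q_2)\,Y=0 .
\]
For $|x|\ge1$, the expansion $|x-y|^{-1}=\sum_{l\ge0}|y|^l|x|^{-l-1}P_l\big(\frac{x\cdot y}{|x||y|}\big)$ converges uniformly on the support of $\mu$. Only the term $l=0$ contributes, so $\Phi(x)=|x|^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fill}}

\begin{proof}
With $\Phi$ and $w$ from Lemma~\ref{lem:pot}, define
\begin{gather}
u=1+\frac12\sum_km_k\,\Phi(x-c_k),\qquad b=u^{-1/2}\sum_k\sqrt{8m_k}\;w(x-c_k),\label{eq:ub}\\
a(x)=\int_\rho^\infty t\,b(t,0,z)\,dt,\qquad g=u^4\gamma_a,\label{eq:ag}
\end{gather}
where the arguments of $b$ are Cartesian coordinates.

\emph{Smoothness.} We have $|\partial^I\Phi(y)|\le C_I(1+|y|)^{-1}$ for every multi-index $I$, and $1+|c_k-c_\ell|\le(1+|x-c_k|)(1+|x-c_\ell|)$. Hence the series for $u$ converges locally uniformly with all its derivatives, and for every $k$
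\begin{equation}\label{eq:uest}
|\partial^I(u-1)(x)|\le C_I\,(1+|x-c_k|)\,(m_k+E_k).
\end{equation}
So $u\ge1$ and $b$ are smooth. As the centers lie on the axis, both are axisymmetric, and $b=0$ for $\rho\ge1$. Writing $\int_\rho^\infty=\int_0^\infty-\int_0^\rho$ and rescaling the second integral, we get
\begin{equation}\label{eq:asmooth}
a(x)=\int_0^1t\,\big(b(t,0,z)-\rho^2\,b(tx^1,tx^2,z)\big)\,dt .
\end{equation}
Therefore $a$ and $g$ are smooth on all of $\R^3$.

\emph{Scalar curvature.} The summands of $b$ have disjoint supports, and $\rho$ is invariant under translation by $c_k$. Thus
\[
-8\Delta u=4\rho^4\sum_km_k\,w(x-c_k)^2=\tfrac12\rho^4b^2u=\tfrac12(\rho\,\partial_\rho a)^2u ,
\]
and $R(g)=0$ by Lemma~\ref{lem:twist}.

\emph{The exterior region.} Suppose $|x-c_k|\ge1$ for all $k$. Then $u(x)$ is the Brill--Lindquist factor. The points $(t,0,z)$ with $t\ge\rho$ are at least as far from each center as $x$ is, so $b$ vanishes at them. Hence $a(x)=0$ and $g=\gBL$ at $x$.

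\emph{Completeness.} Since $u\ge1$, we have $g\ge d\rho^2+dz^2$. The proper function $|x|$ is therefore $1$-Lipschitz for $g$, and $g$ is complete.

\emph{Estimates.} Suppose $m_k+E_k\le2$, and let implied constants depend only on $N_0$. By \eqref{eq:uest}, $\|u^4-1\|_{C^{N_0}(B_k)}\lesssim m_k+E_k$. Since $a=0$ on $\overline\Omega_k$, this proves the second bound in \eqref{eq:est}. On the horizontal slab $\{|z-c_k^3|\le2\}$ we have $b=\sqrt{8m_k}\,u^{-1/2}w(x-c_k)$, whose $C^{N_0}$ norm is $\lesssim\sqrt{m_k}$. By \eqref{eq:asmooth},
\begin{equation}\label{eq:aest}
\|\gamma_a-\mathring g\|_{C^{N_0}(B_k)}\lesssim\sqrt{m_k}.
\end{equation}
The first bound in \eqref{eq:est} follows from $g-\mathring g=(u^4-1)\mathring g+u^4(\gamma_a-\mathring g)$.
\end{proof}

\begin{remark}\label{rmk:af}
Take $c_k=(0,0,5k)$ and $m_k=2^{-k}\epsilon$, with $\epsilon$ small. By \eqref{eq:est}, $g$ is uniformly close to $\mathring g$ on the balls $B_k$. The bounds $|\partial^I\Phi(y)|\le C_I(1+|y|)^{-1-|I|}$ and $1+|x|\le(1+|c_k|)(1+|x-c_k|)$ give $\partial^I(u-1)=O(|x|^{-1-|I|})$. By \eqref{eq:aest}, $\gamma_a-\mathring g$ decays exponentially with all its derivatives. So $g$ is asymptotically flat and has infinitely many sources.
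\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
Let $C=2C_0+1$, and define $\varepsilon_0$ by $C\sqrt{\varepsilon_0}=\min(\varepsilon/2,1/6)$. Then $\varepsilon_0<1$ and $C\varepsilon_0<C\sqrt{\varepsilon_0}<\varepsilon$. Given $\mathfrak m$, put
\[
p_k=(0,0,t_k),\qquad t_k=\frac{5\cdot2^k}{m_1m_2\cdots m_k}.
\]
Since $t_{k+1}\ge2t_k$, for $k\ne\ell$ and $\lambda\ge1$ we have
\[
|\lambda p_k-\lambda p_\ell|\ge\tfrac12\,t_{\max(k,\ell)}\ge\frac{5\cdot2^{\ell-1}}{m_k}\ge5 .
\]
Thus $(\mathfrak m,\lambda\mathfrak p)$ is a configuration, with $E_k\le m_k\sum_{\ell\ge1}2^{-\ell}=m_k$. The metric of Theorem~\ref{thm:fill} satisfies (a), and \eqref{eq:est} gives (b) and (c).
\end{proof}

\section{Vacuum initial data sets with arbitrary centers}\label{sec:glue}

We now prove Theorem~\ref{thm:glue}. We interpolate between the two metrics and then change the lapse and shift of the coordinate spheres, keeping their mean curvature fixed up to a radial factor $\kappa(r)$. In \eqref{eq:fol}, radial derivatives of the lapse and shift enter only through $H$. The constraint therefore becomes an elliptic system on each sphere, coupled to one ordinary differential equation for $\kappa$.

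\subsection{The problem on one sphere}

Identify $\Omega$ with $(1,2)\times\Sph$. Let $\widetilde g$ be a metric whose spheres have induced metric $h$, lapse $\widetilde L$, shift $\widetilde X$, second fundamental form $\widetilde A$ and mean curvature $\widetilde H$. Given functions $L>0$ and $f$, let $g$ be the metric with the same $h$, with lapse $L$, and with shift $\widetilde X+\nabla f$, where $\nabla$ is the connection of $h$. Then $LA=\widetilde L\widetilde A-\nabla^2f$. Set
\begin{align*}
F_1&=\Delta_hf+(\kappa L-\widetilde L)\widetilde H,\\
F_2&=R(h)-\frac2L\Big(\Delta_hL+\tau\widetilde H+\kappa\,(\partial_r-\widetilde X-\nabla f)\widetilde H\Big)-\kappa^2\widetilde H^2-\frac{|\widetilde L\widetilde A-\nabla^2f|_h^2}{L^2}.
\end{align*}
The equation $F_1=0$ says that $H=\kappa\widetilde H$. So by \eqref{eq:fol},
\begin{equation}\label{eq:crit}
F_1=F_2=0\text{ with }\kappa=\kappa(r),\ \tau=\kappa'(r)\quad\Longrightarrow\quad R(g)=0 .
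\end{equation}
Also, $(F_1,F_2)=(0,R(\widetilde g))$ when $\kappa=1$ and $(L,f,\tau)=(\widetilde L,0,0)$.

Now regard $\kappa$ and $\tau$ as independent real numbers, and $L,f$ as functions on a single sphere. The coefficients above are smooth pointwise functions of $J_r\widetilde g$, the full $2$-jet of $\widetilde g$ along $\{r\}\times\Sph$. This jet is a section of a vector bundle over $\Sph$ which does not depend on $r$. Fix $\alpha\in(0,1)$. Then $F=(F_1,F_2)$ is a smooth map of $(J,\kappa;L,f,\tau)$, from an open subset of
\[
(C^{0,\alpha}\times\R)\times(C^{2,\alpha}\times C^{2,\alpha}_*\times\R)\quad\text{to}\quad C^{0,\alpha}\times C^{0,\alpha}.
\]
All spaces are over $\Sph$ and carry rotation-invariant norms, and the star denotes mean zero for the round metric $g_{\Sph}$. The map $F$ commutes with rotations.

For $g_S^m$ the lapse is $L_S=(1+\frac m{2r})^2$, the shift vanishes, and $h=s^2g_{\Sph}$ with $s=s_m(r)=r(1+\frac m{2r})^2$. The spheres are umbilic, and their mean curvature satisfies
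\[
H_S=\frac{2s_m'}{sL_S},\qquad\frac{\partial_rH_S}{L_S}=-\frac2{s^2}+\frac{6m}{s^3}.
\]
Fix $r_0\in(\frac98,\frac{15}8)$ with $r_0\ne m/2$, so that $s_m'(r_0)\ne0$ and $H_S(r_0)\ne0$.

\begin{lemma}\label{lem:ift}
There are open balls $\mathcal U$ centered at $(J_{r_0}g_S^m,1)$ and $\mathcal V$ centered at $(L_S(r_0),0,0)$ such that, for each $(J,\kappa)\in\mathcal U$, the equation $F=0$ has exactly one solution $(L,f,\tau)=S(J,\kappa)$ in $\mathcal V$. The map $S$ is smooth, commutes with rotations, and has bounded derivatives up to order $N_0+1$.
\end{lemma}

\begin{proof}
At the two centers $F=0$. The derivative of $F$ there in the direction $(\dot L,\dot f,\dot\tau)$, with $\dot L=L_S\nu$, is
\begin{align*}
\dot F_1&=s^{-2}\Delta_{\Sph}\dot f+L_SH_S\,\nu,\\
\dot F_2&=-2s^{-2}\Delta_{\Sph}\nu+\frac{2\,\partial_rH_S}{L_S}\,\nu-\frac{2H_S}{L_S}\,\dot\tau+H_S^2\,\nu+\frac{H_S}{L_S}\,s^{-2}\Delta_{\Sph}\dot f\\
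&=-2s^{-2}\Big(\Delta_{\Sph}+2-\frac{6m}s\Big)\nu+\frac{H_S}{L_S}\,(\dot F_1-2\dot\tau).
\end{align*}
On functions of mean zero, the eigenvalues of $\Delta_{\Sph}$ are at most $-2$. Since $m>0$, Schauder theory shows that $\Delta_{\Sph}$ and $\Delta_{\Sph}+2-6m/s$ are isomorphisms $C^{2,\alpha}_*\to C^{0,\alpha}_*$.

Given $(\dot F_1,\dot F_2)$, the mean of the first equation determines the mean of $\nu$, and the mean of the second then determines $\dot\tau$. The mean-free part of the second equation determines the rest of $\nu$, and that of the first determines $\dot f$. So the derivative is an isomorphism, and the implicit function theorem applies. The balls are rotation-invariant, so uniqueness implies that $S$ commutes with rotations. Shrinking $\mathcal U$ gives the derivative bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}

\begin{proof}
Choose $\eta>0$ so that $\mathcal I=[r_0-3\eta,r_0+3\eta]$ lies in $(\frac98,\frac{15}8)\setminus\{\frac m2\}$, and so that $(J_rg_S^m,1)\in\mathcal U$ and $(L_S(r),0,0)\in\mathcal V$ for $r\in\mathcal I$. Then $S(J_rg_S^m,1)=(L_S(r),0,0)$ on $\mathcal I$. Let $\psi$ be a smooth cutoff, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+\eta$, and put
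\[
\widetilde g=(1-\psi)\,g_S^m+\psi\,g_{\rm ext}.
\]
From now on $\delta$ is small, and implied constants depend only on $m$ and $N_0$.

\emph{The radial equation.} Let $T$ be the last component of $S$, and solve
\[
\kappa'(r)=T\big(J_r\widetilde g,\kappa(r)\big),\qquad\kappa(r_0+3\eta)=1 .
\]
The right side is smooth and is $O(\delta+|\kappa-1|)$. By Gr\"onwall's inequality the solution exists on all of $\mathcal I$, with $\kappa-1=O(\delta)$. Subtracting the identity $T(J_rg_S^m,1)=0$ from the equation and differentiating gives the same bound in $C^{N_0}(\mathcal I)$. Define $L$ and $f$ on $\mathcal I\times\Sph$ by
\[
\big(L(r,\cdot),f(r,\cdot),\kappa'(r)\big)=S\big(J_r\widetilde g,\kappa(r)\big).
\]

\emph{Regularity.} For every rotation $\Lambda$,
\begin{equation}\label{eq:equiv}
\big(L(r,\Lambda\,\cdot),f(r,\Lambda\,\cdot),\kappa'(r)\big)=S\big(J_r(\Lambda^*\widetilde g),\kappa(r)\big).
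\end{equation}
The map $(r,\Lambda)\mapsto J_r(\Lambda^*\widetilde g)$ is smooth from $\mathcal I\times SO(3)$ to $C^{0,\alpha}$. It differs from $(r,\Lambda)\mapsto J_rg_S^m$ by $O(\delta)$ in $C^{N_0}$, since this norm involves at most $N_0+3$ derivatives of $\widetilde g-g_S^m$. By the chain rule, \eqref{eq:equiv} is a smooth function of $(r,\Lambda)$ with values in $\mathcal V$, within $O(\delta)$ of $(L_S(r),0,0)$ in $C^{N_0}$.

Evaluate its first two components, and the differential of the second, at a fixed point $\omega_0\in\Sph$. The map $\Lambda\mapsto\Lambda\omega_0$ has smooth local sections. Hence $L$ and $f$ are smooth on $\mathcal I\times\Sph$, and $L-L_S$ and $\nabla f$ are $O(\delta)$ in $C^{N_0}$. The corresponding metric $g$ is thus smooth and within $O(\delta)$ of $g_S^m$ in $C^{N_0}$. It is scalar-flat by \eqref{eq:crit}.

\emph{The outer region.} For $r\ge r_0+\eta$ the metric $\widetilde g=g_{\rm ext}$ is scalar-flat, and $(\widetilde L,0,0)\in\mathcal V$ for small $\delta$. So $S(J_r\widetilde g,1)=(\widetilde L,0,0)$ there. Uniqueness for the radial equation gives $\kappa=1$, and hence $g=g_{\rm ext}$, on $[r_0+\eta,r_0+3\eta]$.

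\emph{The inner region.} For $r\le r_0$ the jet $J_r\widetilde g$ is rotation-invariant, so by \eqref{eq:equiv} $L$ and $f$ are constant on each sphere. In the coordinate $s=s_m(r)$ we then have $g=G(s)^{-1}ds^2+s^2g_{\Sph}$, with scalar curvature $2s^{-2}(s-sG)'$. Therefore $G=1-2\widehat m/s$ for a constant $\widehat m=m+O(\delta)$.

It remains to adjust the radial coordinate. The map $\Theta=(s_m|_{\mathcal I})^{-1}\circ s_{\widehat m}$ is defined on $[r_0-2\eta,r_0+\eta]$ and is within $O(\delta)$ of the identity in $C^{N_0+1}$. It satisfies $\Theta^*g=g_S^{\widehat m}$ on $[r_0-2\eta,r_0-\eta]$. Put
\[
\widehat\Theta(r)=r+\big(1-\psi(r+\eta)\big)\big(\Theta(r)-r\big).
\]
This is an embedding of $[r_0-2\eta,r_0+3\eta]$ into $\mathcal I$, equal to $\Theta$ for $r\le r_0-\eta$ and to the identity for $r\ge r_0$. Let $\widehat g=\widehat\Theta^*g$, extended inward by $g_S^{\widehat m}$ and outward by $g_{\rm ext}$. It is smooth and scalar-flat, and $\|\widehat g-g_S^{\widehat m}\|_{C^{N_0}(\Omega)}=O(\delta)$. Taking $\delta$ small completes the proof.
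\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Take $C$ and $\varepsilon_0$ from Section~\ref{sec:main}. On $\overline\Omega_k$ we have $|x-c_\ell|\ge\frac35|c_k-c_\ell|\ge3$ for $\ell\ne k$. So the terms with $\ell\ne k$ contribute $O(E_k)$ to the Brill--Lindquist factor in $C^{N_0+3}(\overline\Omega_k)$. We can therefore choose $\widehat\delta(m_k)$ so that Theorem~\ref{thm:glue}, translated to $c_k$, applies to $g_{\rm ext}=\gBL$ with both $m$ and $\varepsilon$ equal to $m_k$.

The resulting metric is Schwarzschild of mass $\widehat m_k\in(\frac12m_k,\frac32m_k)$ for $1<|x-c_k|<\frac98$. Extend it inward by the metric of Theorem~\ref{thm:fill} for the single mass $\widehat m_k$, translated to $c_k$. Doing this for every $k$ gives a smooth scalar-flat metric $g$ with property (a). By \eqref{eq:est}, the $C^{N_0}$ norm of $g-\mathring g$ is at most $m_k+C_0\widehat m_k$ on $\overline\Omega_k$, and at most $C_0\sqrt{\widehat m_k}$ on the rest of $B_k$. This gives (b) and (c). Finally, $C\sqrt{\varepsilon_0}\le\frac16$ implies $g\ge\frac12\mathring g$ everywhere, so $g$ is complete.
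\end{proof}

\section{On the size of the perturbation}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\xi=\|g-\mathring g\|_{C^1(B_k)}$ and suppose $\xi\le\frac16$. Then $\frac12\mathring g\le g\le\frac32\mathring g$ on $B_k$, and the implied constants below are absolute. The coordinate expression for scalar curvature has the form
\[
R(g)=\partial_jW^j+O(|\partial g|^2),\qquad W^j=g^{pq}g^{ij}(\partial_pg_{qi}-\partial_ig_{pq}).
\]
Since $R(g)=0$, the Euclidean flux of $W$ through $\partial B_k$ is $O(\xi^2)$.

Write $\gBL=U^4\mathring g$. Along $\partial B_k$ the metrics $g$ and $\gBL$ agree to first order. Hence $|U-1|+|\partial U|=O(\xi)$ there, and
\[
W^j=-8U^{-5}\partial_jU=-8\,\partial_jU+O(\xi^2).
\]
The function $U-\frac{m_k}{2|x-c_k|}$ is harmonic on a neighborhood of $B_k$, so the flux of $-8\,\partial U$ is $16\pi m_k$. Thus $m_k=O(\xi^2)$, as claimed.
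\end{proof}

In particular, a bound $\|g-\mathring g\|_{C^1(B_k)}\le Cm_k$ fails once $m_k$ is small compared with $C^{-2}$. This applies to all the configurations constructed in \cite[Section 3]{acp}, so the square root in Theorem~\ref{thm:main}(b) is needed there as well.

\end{document}
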